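\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\def\T{\mathbb T}
\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\ep{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Complex interpolation of compact operators]{Complex interpolation of compact operators: The critical rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An operator that maps the unit ball at one endpoint into the closed absolutely convex hull of a sequence with norms $o(1/\log n)$ is proved to be compact on the complex interpolation spaces of arbitrary Banach couples. No smaller power of the logarithm suffices, even at both endpoints. We also find the exact threshold for approximating bounded analytic functions on the bidisc by sums of products, and the critical entropy exponent for finite rank approximation in $H^\infty$.
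\end{abstract}

\maketitle

\section{Introduction and statements of main results}

In \cite{C}, Calder\'on proved that his complex method preserves the compactness of an operator at one endpoint, provided the target couple satisfies an approximation condition. For the real method no such condition is needed \cite{Cw2,CKS}. For the complex method, other sufficient conditions on the spaces were found later. For instance, Cwikel and Kalton \cite{CK} showed that it is enough for the domain space at the compact endpoint to be UMD; see the survey \cite{CR}. The general question was answered only very recently by Szwedek \cite{S1}, who constructed an operator that is compact at both endpoints and at no interior point. His example builds on the proof by Liu and Shen \cite{LS} that $H^\infty=H^\infty(\mathbb D)$ fails the approximation property.

How compact must an operator be, then, if nothing is assumed about the spaces? The same question arises for the compact subsets of $H^\infty$ on which the identity is to be approximated. There, Bourgain and Reinov \cite{BR} showed in 1985 that the approximation property holds ``up to a logarithm''. We will see that the first power of the logarithm is critical in both problems.

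By a theorem of Grothendieck \cite{G}, a subset of a Banach space is relatively compact if and only if it lies in the closed absolutely convex hull of a null sequence $(y_n)$. For $\alpha\ge0$, we say that the set has \emph{order $\alpha$} if the sequence can be chosen with
$$\|y_n\|=o\big((\log n)^{-\alpha}\big).$$
An operator is \emph{compact of order $\alpha$} if the image of the unit ball has order $\alpha$. Thus order $0$ is ordinary compactness.

Write $N(K,\ep)$ for the least number of balls of radius $\ep$ that cover $K$. Then
\begin{equation}\label{chain}
\log N(K,\ep)=O(\ep^{-p})\ \Longrightarrow\ K\text{ has order $\alpha$ for all }\alpha<1/p.
\end{equation}
Indeed, using nets of mesh $2^{-k}$, write each point of $K$ as $\sum_{k\geq1}z_k$, where $\|z_k\|\le C2^{-k}$ and $z_k$ has at most $\exp(C2^{pk})$ possible values. Then list the vectors $2k^2z_k$ in order of increasing $k$.

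Let $(X_0,X_1)$ and $(Y_0,Y_1)$ be complex Banach couples, and put $X_\theta=[X_0,X_1]_\theta$ and $Y_\theta=[Y_0,Y_1]_\theta$. An operator between the couples is a linear map $T:X_0+X_1\to Y_0+Y_1$ that is bounded from $X_j$ to $Y_j$ for $j=0,1$. Our main result says that compactness of order $\alpha$ implies interior compactness for all couples precisely when $\alpha\ge1$.

\begin{theorem}\label{interp}
\begin{enumerate}[{\rm (a)}]
\item Suppose $T$ is an operator between arbitrary Banach couples and $T:X_0\to Y_0$ is compact of order $1$. Then $T:X_\theta\to Y_\theta$ is compact for every $0<\theta<1$.
\item There is an operator between Banach couples which, at both endpoints, is compact of every order $\alpha<1$, and for which $T:X_\theta\to Y_\theta$ is not compact for any $0<\theta<1$.
\end{enumerate}
\end{theorem}

Behind the example lies a problem in two complex variables, for which the threshold can be located exactly. Let $H^\infty\otimes H^\infty$ be the space of finite sums $\sum f_i(x)g_i(y)$ with $f_i,g_i\in H^\infty$. For a bounded analytic function $\Phi$ on the bidisc, identified with its boundary values on $\T^2$, set
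$$s_N(\Phi)=\inf\Big\|\Phi-\sum_{i,j=1}^Nc_{ij}1_{A_i\times A_j}\Big\|_{L^\infty(\T^2)}.$$
The infimum is over all scalars $c_{ij}$ and all measurable partitions $A_1,\dots,A_N$ of the circle.

\begin{theorem}\label{bidisc}
\begin{enumerate}[{\rm (a)}]
\item There is an absolute constant $C$ such that, for all $\Phi$ and all $N\ge2$,
$$\dist(\Phi,H^\infty\otimes H^\infty)\le C\,s_N(\Phi)\log N.$$
\item There is a $\Phi$ with $s_N(\Phi)=O(1/\log N)$ and $\dist(\Phi,H^\infty\otimes H^\infty)\ge1/2$.
\end{enumerate}
Hence, for a positive sequence $(a_N)$, the bound $s_N(\Phi)=O(a_N)$ forces $\Phi$ into the closure of $H^\infty\otimes H^\infty$ if and only if $\liminf a_N\log N=0$.
\end{theorem}

Call a set $K\subset H^\infty$ \emph{approximable} if the identity is a limit, uniformly on $K$, of bounded finite rank operators on $H^\infty$.

\begin{theorem}\label{hinf}
\begin{enumerate}[{\rm (a)}]
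\item Every subset of $H^\infty$ of order $1$ is approximable.
\item There is a compact set $K\subset H^\infty$ with $\log N(K,\ep)=O(1/\ep)$ that is not approximable.
\end{enumerate}
Hence order $\alpha$ implies approximability if and only if $\alpha\ge1$, and the bound $\log N(K,\ep)=O(\ep^{-p})$ does so if and only if $p<1$.
\end{theorem}

The last assertion follows from (a), (b) and \eqref{chain}. Part (a) is a form of the result of Bourgain and Reinov. We claim no novelty for it, and include a short proof of the version stated here. Part (b) shows that the power of the logarithm cannot be lowered.

Neither \cite{LS} nor \cite{S1} states a rate of compactness. A count of parameters in \cite{LS} suggests an entropy of order $\ep^{-1}\log(1/\ep)$. This would cover $\alpha<1$ in Theorem \ref{hinf}, but not the endpoint $p=1$ or Theorem \ref{bidisc}(b). The example in \cite{S1} involves polynomials whose degrees are not estimated. A different quantitative question, the least norm of a finite rank operator fixing $n$ given functions in $H^\infty$, is solved in \cite{S2}.

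Section \ref{proofs} contains the proofs, beginning with the three positive statements. Section \ref{remarks} records the finer questions that remain open.

\section{Proofs of the theorems}\label{proofs}

We identify $\T=\R/\Z$ with the unit circle through $e(x)=e^{2\pi ix}$. For $x\in\T$, $|x|$ is the distance to the nearest integer. Let $P$ be the projection onto strictly negative frequencies, and let $P_+=I-P$. The positive results rest on the following standard estimates.

\begin{lemma}\label{riesz}
For scalar functions on $\T$, and also with $P_+$ in place of $P$,
\begin{align}
\int_\T\sup_{n\geq1}|Pf_n|&\lesssim\sup_{n\geq1}\|f_n\|_\infty\log(n+1),\label{max}\\
\sum_{n\geq1}\frac{\|P\phi_n\|_1}{\log(n+1)}&\lesssim\Big\|\sum_{n\geq1}|\phi_n|\Big\|_\infty.\label{sum}
\end{align}
If $E$ is a finite dimensional normed space and $u\in L^\infty(\T;E)$, then
\begin{equation}\label{feff}
\dist(u,H^\infty(E))\lesssim\sup_\gamma\|P(u\circ\gamma)\|_{L^1(E)},
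\end{equation}
where $\gamma$ runs over the automorphisms of the disc. The constants are absolute.
\end{lemma}

\begin{proof}
Zygmund's inequality \cite[Chapter III]{Ga} gives $|\{|Pf|>\lambda\}|\le Ce^{-c\lambda/\|f\|_\infty}$. If $\|f_n\|_\infty\le1/\log(n+1)$, the set where $\sup|Pf_n|>\lambda$ therefore has measure at most $C\sum(n+1)^{-c\lambda}$. This proves \eqref{max}, and \eqref{sum} follows by duality.

Let $M$ be the supremum in \eqref{feff}, and extend $v=Pu$ harmonically. Note that $P(u\circ\gamma)=v\circ\gamma-v(\gamma(0))$. Thus, if $B$ is Brownian motion and $\tau$ is its exit time from the disc, then $\mathbb E^z\|v(B_\tau)-v(z)\|\le M$ for all $z$. By duality it suffices to bound $\int\langle u,\psi\rangle=\int\langle v,\psi\rangle$ for analytic $E^*$-valued polynomials $\psi$ with $\psi(0)=0$.

Start $B$ at $0$. For $j\in\Z$, let $\tau_j$ be the minimum of $\tau$ and the first time when $\|\psi(B_t)\|=2^j$. The difference $\psi(B_{\tau_{j+1}})-\psi(B_{\tau_j})$ has conditional mean zero and norm at most $3\cdot2^j$, and it vanishes unless $\tau_j<\tau$. Pairing it with $v(B_\tau)-v(B_{\tau_j})$ and summing, we get
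$$\Big|\int\langle v,\psi\rangle\Big|\le3M\sum_j2^j\,\mathbb P(\tau_j<\tau)\le6M\,\mathbb E\sup_{t\le\tau}\|\psi(B_t)\|\le24M\|\psi\|_1.$$
The last step is Doob's inequality for the subharmonic function $\|\psi\|^{1/2}$.
\end{proof}

We use the description of the complex method on an annulus \cite{Cw1,CK}, in the following form.

\smallskip
\emph{The vectors $f(e^\theta)$, where $f$ is a Laurent polynomial with coefficients in $X_0\cap X_1$ and $\|f(z)\|_{X_j}\le1$ for $|z|=e^j$, $j=0,1$, are dense in a neighborhood of $0$ in $X_\theta$. For a Laurent polynomial $g$ with coefficients in $Y_0\cap Y_1$,}
\begin{equation}\label{annulus}
\|g(e^\theta)\|_{Y_\theta}\le C_\theta\,\|g\|_{L^1(|z|=1;Y_0)}^{1-\theta}\,\|g\|_{L^1(|z|=e;Y_1)}^{\theta}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{interp}{\rm(a)}]
Let $K$ be the closed absolutely convex hull of a sequence $(y_n)$ in $Y_0$ with $\|y_n\|\log n\to0$, chosen to contain the image of the unit ball of $X_0$. Fix $\ep>0$. We claim that there are $\lambda_1,\dots,\lambda_m\in(Y_0+Y_1)^*$ such that
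\begin{equation}\label{tight}
\|P_+g\|_{L^1(Y_0)}\le\ep+\sum_{i=1}^m\|P_+\lambda_i(g)\|_2
\end{equation}
for every measurable $g:\T\to2K$ with finite dimensional range.

By uniform approximation we may take $g$ simple. Then $g=\sum\phi_ny_n$ with $\sum|\phi_n|\le2$. By \eqref{sum} there is an $N$, independent of $g$, such that $\rho=\sum_{n>N}(P_+\phi_n)y_n$ has norm at most $\ep/6$ in $L^1(Y_0)$. Choose $\mu_1,\dots,\mu_m\in Y_0^*$ of norm at most $2$ with $\|y\|\le\max|\mu_i(y)|$ on the span of $y_1,\dots,y_N$. Pointwise,
$$\|P_+g\|_{Y_0}\le3\|\rho\|_{Y_0}+\max_i|P_+\mu_i(g)|.$$
The functionals in $(Y_0+Y_1)^*$ separate the points of $Y_0$. By the Hahn--Banach theorem they are dense in $Y_0^*$ for uniform convergence on compact sets. Taking $\lambda_i$ within $\ep/(2m)$ of $\mu_i$ on $2K$ gives \eqref{tight}.

Suppose now that $T:X_\theta\to Y_\theta$ is not compact. Then there are Laurent polynomials $f_k$ as above, and a $c>0$ independent of $\ep$, such that $g_k=Tf_k$ satisfies $\|g_k(e^\theta)-g_l(e^\theta)\|_{Y_\theta}\ge c$ for $k\ne l$. On $\T$ the $g_k$ take values in $K\cap Y_1$, which is totally bounded in $Y_0$. Hence there are measurable functions $u_k$, all with values in one finite subset of $K\cap Y_1$, such that
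$$\|g_k-u_k\|_{Y_0}+\sum_i|\lambda_i(g_k-u_k)|\le\ep\quad\text{on }\T.$$
Let $E\subset Y_0\cap Y_1$ be the span of that subset. By \eqref{tight}, $\|P_+(g_k-u_k)\|_{L^1(Y_0)}\le2\ep$.

Pass to a subsequence along which every Fourier coefficient of $g_k$ and of $u_k$ converges in $Y_0$. Put $g=g_k-g_{k+1}$ and $u=u_k-u_{k+1}$, and let $k\to\infty$. Since $\|\widehat g(\nu)\|_{Y_1}\lesssim e^{-\nu}$, dominated convergence gives $\|P_+\lambda_i(g)\|_2\to0$. So $\|P_+g\|_{L^1(Y_0)}\le2\ep$ for large $k$, and
$$g-Pu=(g-u)+P_+g-P_+(g-u)$$
has norm at most $8\ep$ in $L^1(Y_0)$. Let $h$ be a partial sum of the Fourier series of $Pu$ with $\|g-h\|_{L^1(Y_0)}\le9\ep$. It contains only negative powers of $z$. Its coefficients are uniformly bounded in $E$, and each tends to zero. Hence $h\to0$ in $E$, uniformly for $|z|\ge e^\theta$. Applying \eqref{annulus} to $g-h$ yields
$$c\le C_\theta(9\ep)^{1-\theta}\big(2\|T\|_{X_1\to Y_1}\big)^\theta,$$
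which is false for small $\ep$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bidisc}{\rm(a)}]
Suppose $|\Phi-c_{ij}|\le\ep$ almost everywhere on $A_i\times A_j$, and discard the null sets of the partition. Let $f_j$ be the average of $\Phi(\cdot,y)$ over $y\in A_j$, and let $g_i$ be the average of $\Phi(x,\cdot)$ over $x\in A_i$. These functions are in $H^\infty$. Moreover, $|f_j-c_{ij}|\le\ep$ on $A_i$ and $|g_i-c_{ij}|\le\ep$ on $A_j$.

The function $u(y)=\sum_j1_{A_j}(y)f_j$ takes values in $E=\operatorname{span}\{f_j\}$ and is within $2\ep$ of $\Phi(\cdot,y)$. Evaluated at $x\in A_i$, the function $P(u\circ\gamma)$ equals
$$\sum_j(f_j(x)-c_{ij})P(1_{A_j}\circ\gamma)+P\Big(\Big(\sum_jc_{ij}1_{A_j}-g_i\Big)\circ\gamma\Big).$$
Applying \eqref{sum} to the first term and \eqref{max} to the second gives $\|P(u\circ\gamma)\|_{L^1(E)}\lesssim\ep\log N$. Since $H^\infty(E)\subset H^\infty\otimes H^\infty$, the result follows from \eqref{feff}.
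\end{proof}

\begin{proof}[Proof of Theorem \ref{hinf}{\rm(a)}]
Let $y_n\in H^\infty$ satisfy $\|y_n\|\log n\to0$. The function $g=(y_n)_n$ takes its values in a compact subset of $c_0$. Partition $\T$ into finitely many sets $A$ of positive measure on which $g$ has essential oscillation at most $\ep$. Let $u$ be the conditional expectation of $g$, and let $E$ be the span of its values. Since $P(u\circ\gamma)=P((u-g)\circ\gamma)$ in each coordinate, \eqref{max} and \eqref{feff} give
$$\dist(g,H^\infty(E))\lesssim\ep+\sup_n\,\min(\ep,2\|y_n\|)\log(n+1).$$
The right side tends to $0$ with $\ep$. Finally, every element of $H^\infty(E)$ has the form $(\Pi y_n)_n$, where $\Pi f=\sum_A\phi_A\int_Af$ and $\phi_A\in H^\infty$.
\end{proof}

All three examples come from one kernel. Its general scheme is that of Liu and Shen \cite{LS}: one telescopes a sequence of averages and damps each difference by factors that are analytic in both variables. The use of two permutations that reverse a pair of indices appears in \cite{S1}. In both papers the alphabets grow with the depth. To reach the critical rate we keep the alphabet fixed, and we pay for unsuccessful damping at one level with successful damping at the previous level. The exponential form of the damping is modeled on Jones' solution of the $\bar\partial$ equation \cite{J}.

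Fix an integer $d\geq2$ with $(2\cdot12^d+1)^{32}\le d!$. Let $Q$ be the set of dyadic rationals in $(0,1)$. A point $q\in Q$ has \emph{level} $\ell(q)=k$ if its reduced denominator is $2^k$. Put
$$q^*=q+64\cdot2^{-\ell(q)}.$$
This map preserves denominators, so it is injective.

A configuration $\xi\in\Omega_n$ assigns to every $q$ of level at most $n$ a \emph{block}, consisting of a point $\xi_q\in\T^d$ and a sign. The \emph{symbol} of $\xi$ at $q$ records that sign and which of the twelve arcs $[\frac j{12},\frac{j+1}{12})$ contains each coordinate of $\xi_q$. If $\ell(q)>n$, the symbol is ``absent''. Let $\Omega$ be the disjoint union of the $\Omega_n$, $n\ge1$.

For $q$ of level $k$, set
$$\mathcal N(q)=\{b\in Q:\ b<q,\ \ 16\cdot2^{-k}\le b^*-q<32\cdot2^{-k}\}.$$
Its points have level at most $k+1$, so there are at most $32$ of them. By the choice of $d$, we can encode the symbols of $\xi$ on $\mathcal N(q)$ injectively by a permutation $\pi_q^\xi$ of $\{1,\dots,d\}$. A vector $\nu\in\Z^d\setminus\{0\}$ is \emph{positive} for a permutation $\pi$ if its nonzero entry $\nu_i$ with the largest $\pi(i)$ is positive. An \emph{elementary} function on $\Omega_n$ is one of the form
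$$a(\xi)\,e(\nu\cdot\xi_q),$$
where $a$ is a bounded Borel function of the blocks before $q$ that vanishes unless $\nu$ is positive for $\pi_q^\xi$. A bounded Borel function on $\Omega_n\times\Omega_m$ is \emph{bianalytic} if, in each variable separately, it is a uniform limit of sums of elementary functions.

For a pair $\xi,\eta\in\Omega$, call $q$ \emph{good} if their symbols at $q$ agree, and \emph{bad} otherwise. Let $\mathcal P_k$ be the partition of $\Omega$ that records all symbols of level at most $k+1$ and locates each coordinate of level $i\le k$ in one of $12\cdot4^{k-i}$ equal arcs. Then
\begin{equation}\label{cells}
\log\#\mathcal P_k\lesssim\sum_{i\le k+1}2^i(k+2-i)\lesssim2^k.
\end{equation}

\begin{lemma}\label{kernel}
There is a bounded symmetric Borel function $F$ on $\Omega\times\Omega$, with $F(\xi,\xi)=1$, that has the following properties.
\begin{enumerate}[{\rm (i)}]
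\item The quantity $\sup_\eta|F(\xi,\eta)-F(\xi',\eta)|$ is $O(2^{-k})$ if $\xi,\xi'$ lie in the same cell of $\mathcal P_k$. It is $O(\delta)$ if $\xi,\xi'$ have the same symbols and their coordinates differ by at most $\delta$.
\item If $n\ne m$, then $F$ is bianalytic on $\Omega_n\times\Omega_m$.
\item On $\Omega_n\times\Omega_n$, $F$ differs from a bianalytic function by
$$2^{1-n}\sum_{2^{n-1}\le p<2^n}I_p+O(2^{-n}),$$
where $I_p$ is the indicator of the event that all $b\le p2^{-n}$ with $b^*\ge(p+33)2^{-n}$ are good.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $\xi,\eta$. For $0<t<1$ and $k\ge0$, let
\begin{gather*}
r(t)=\sup\big(\{0\}\cup\{b^*-t:\ b<t,\ b\text{ bad}\}\big),\\
S_k=\{t\in(0,1):\ 16\cdot2^{-k}\le r(t)<32\cdot2^{-k}\}.
\end{gather*}
A point of level $i$ contributes less than $64\cdot2^{-i}$ to the supremum. So the supremum is attained and $r<32$. Also, whether $t\in S_k$ depends only on the symbols before $t$ of level at most $k+1$.

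Call $q$ \emph{selected} if $q\in S_{\ell(q)}$. In that case $\mathcal N(q)$ contains a bad point, so $\pi_q^\xi\ne\pi_q^\eta$. For each unordered pair of distinct permutations, fix two indices that they order oppositely. Name them $i,j$ so that $\pi_q^\xi(i)>\pi_q^\xi(j)$, and put
$$G_q=e(\xi_{q,i}-\xi_{q,j})\,e(\eta_{q,j}-\eta_{q,i}).$$
If $q$ is absent from either configuration, put $G_q=1$. Always $|G_q|=1$, and $\re G_q\ge1/2$ when $q$ is good. Define
\begin{gather*}
Z_k(t)=\sum_{\substack{q\ge t\text{ selected}\\ \ell(q)\le k}}2^{\ell(q)-k}G_q,\qquad
D_k=2\int_{S_k\cap(1/2,1)}e^{-Z_k(t)}\,dt,\\
F=1-\sum_{k\ge0}D_k.
\end{gather*}
These expressions are symmetric in $\xi,\eta$. If $\xi=\eta$, all $S_k$ are empty and $F=1$. The main point is the estimate $|D_k|\lesssim2^{-k}$, for which we may assume $k\ge1$.

Fix $t$. Let $g_i$ be the number of good selected points of level $i$ in $[t,1)$, with $g_0=0$. Let $j_i$ be the number of bad points $b\in[t,1)$ with $\ell(b)\le i$ and $r(b)<32\cdot2^{-i}$. These include all bad selected points of level $i$ in $[t,1)$. We claim that
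\begin{equation}\label{count}
j_i\le1+\frac{g_{i-1}}8,\qquad|S_k\cap[t,1)|\le32\cdot2^{-k}(1+g_k+j_k).
\end{equation}

For the first inequality, let $b<b'$ be consecutive points counted by $j_i$; then $i\ge2$. Among the bad points $c<b'$ of level at most $i$, choose the one with the largest $c^*$. Since $c^*\ge b^*$ and $c^*-b'\le r(b')$, the interval
$$(c^*-64\cdot2^{-i},\ c^*-32\cdot2^{-i}]$$
lies in $(\max(b,c),b')$. On it $r(s)=c^*-s$, so it is contained in $S_{i-1}$. It contains eight points of level $i-1$, all of them selected. Each such point $s$ has $s^*>c^*$, and hence is good. This proves the first inequality.

For the second, let $s\in S_k\cap[t,1)$ be at distance more than $16\cdot2^{-k}$ from $t$ and $1$. Write $r(s)=c^*-s$ with $c<s$ bad, so that $\ell(c)\le k+1$. The interval
$$I=(c^*-32\cdot2^{-k},\ c^*-16\cdot2^{-k}]$$
contains $s$ and lies to the right of $c$. Thus $r\ge16\cdot2^{-k}$ on $I$. If $I\subset S_k$, then $I$ contains a selected point of level $k$. Otherwise $r\ge32\cdot2^{-k}$ somewhere on $I$. Since $c^*$ is maximal among the bad points before $s$, this requires a bad point of level at most $k$ in $I\cap[s,1)$. The first such point is counted by $j_k$. In both cases $s$ is within $16\cdot2^{-k}$ of a point counted by $g_k$ or $j_k$, and \eqref{count} follows.

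Put $\Gamma(t)=\sum_{i=1}^k2^{i-k}g_i$. By \eqref{count}, $\sum_{i=1}^k2^{i-k}j_i\le2+\Gamma(t)/4$. Consequently,
$$\re Z_k(t)\ge\frac{\Gamma(t)}4-2,\qquad2^k|S_k\cap[t,1)|\lesssim1+\Gamma(t),$$
and the weights in $Z_k(t)$ have sum $O(1+\Gamma(t))$. For some absolute $c_0>0$ we obtain
$$\int_{S_k}(1+\Gamma(t))e^{-\Gamma(t)/4}\,dt\lesssim\int_{S_k}\exp\big(-c_02^k|S_k\cap[t,1)|\big)\,dt\lesssim2^{-k}.$$
This proves $|D_k|\lesssim2^{-k}$. It also shows that $D_k$ changes by $O(\delta2^{-k})$ if the symbols of level at most $k+1$ are kept fixed and the coordinates of level at most $k$ move by at most $\delta$. The second part of (i) follows by summation. For the first part, the total change is $O(\sum_{i\le k}4^{i-k}2^{-i}+\sum_{i>k}2^{-i})=O(2^{-k})$.

Next, for every $n$,
\begin{equation}\label{tele}
F=2\,|\{t\in(\tfrac12,1):r(t)<32\cdot2^{-n}\}|+\sum_{k<n}B_k-\sum_{k\ge n}D_k,
\end{equation}
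where $B_k=2\int_{S_k\cap(1/2,1)}(1-e^{-Z_k(t)})\,dt$. Telescope the product $e^{-Z_k(t)}$ in increasing order of $q$. This gives
$$B_k=\sum_{\ell(q)\le k}a_q(\xi,\eta)\big(1-\exp(-2^{\ell(q)-k}G_q)\big),$$
where $a_q$ is bounded, depends only on blocks before $q$, and vanishes unless $q$ is selected. Split according to the values of $\pi_q^\xi$ and $\pi_q^\eta$, and expand the exponential. The frequency of a positive power of $G_q$ is positive for $\pi_q^\xi$ in the first variable and for $\pi_q^\eta$ in the second. So $B_k$ is bianalytic on $\Omega_n\times\Omega_m$ whenever $k\le\min(n,m)$.

On $\Omega_n\times\Omega_n$, the indicator of $\{r<32\cdot2^{-n}\}$ equals $I_p$ on $(p2^{-n},(p+1)2^{-n})$. Thus \eqref{tele} gives (iii). If $n<m$, every point of level $n+1$ is bad, so $r\ge31\cdot2^{-n}$ on $(1/2,1)$. Then \eqref{tele}, with $n+1$ in place of $n$, reads $F=\sum_{k\le n}B_k$. This is (ii).
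\end{proof}

We move $F$ to the circle by Fej\'er smoothing and a lacunary substitution, as in \cite{LS,S1}, but with explicit degrees. For fixed $n$ put
$$R=32^n,\qquad\delta=4^{-n},\qquad L_p=R^{(d+1)p},\qquad\Lambda_n=L_{2^n}.$$
Note that $\log\Lambda_n\lesssim n2^n$. For $1\le p<2^n$, let $\chi_p:\T\to\{\pm1\}$ be constant on each interval $[a/L_p,(a+1)/L_p)$. These functions will be chosen later, and the constants below do not depend on them.

Take variables $x_s\in\T$, indexed by $s=(d+1)p+i$ with $0\le i\le d$. Define a configuration $\xi=\Xi((x_s))\in\Omega_n$ recursively in $p$. At $q=p2^{-n}$ the sign is $\chi_p(x_{(d+1)p})$, and
$$\xi_{q,i}=R^sx_s\quad\text{with }s=(d+1)p+\pi_q^\xi(i).$$
Write $\xi^n(x)=\Xi(x,\dots,x)$. Let $t_s$ be independent random variables, where the density of $t_s$ is the Fej\'er kernel of degree $R^{s+1}/4$. For bounded Borel $\phi$ on $\Omega_n$, set
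$$U_n\phi(x)=\mathbb E\,\phi\big(\Xi((x+t_s)_s)\big).$$

If $\phi$ depends only on the first $p$ blocks, then $U_n\phi$ is a trigonometric polynomial of degree at most $L_{p+1}/2$. Since
\begin{equation}\label{lac}
\sum_{s'<s}R^{s'+1}/4\le R^s/2,
\end{equation}
the image of an elementary function has only strictly positive frequencies. Indeed, once $\pi_q^\xi$ is fixed, the last variable $x_s$ that occurs has frequency at least $R^s$.

Let $\mathcal B(\delta)$ be the set of $x$ such that $|12R^sx|<\delta$ for some $s$. It has measure $O(2^{-n})$. A Fej\'er kernel of degree $L$ has mass $O(1/(La))$ outside $[-a,a]$. Hence, with probability $1-O(4^{-n})$,
\begin{equation}\label{noise}
R^s|t_s|<\delta/24\quad\text{for all }s.
\end{equation}
If $x\notin\mathcal B(\delta)$ and \eqref{noise} holds, induction on $p$ shows that $\Xi((x+t_s)_s)$ and $\xi^n(x)$ have the same symbols, and coordinates within $\delta$ of each other.

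As in \cite{S1}, an analytic factor removes the exceptional set. Take the outer function, positive at the origin, whose modulus is $4^{-n}$ on $\mathcal B(2\delta)$ and $1$ elsewhere. Let $\omega_n$ be its Fej\'er mean of degree $\Lambda_n$. Then $|\omega_n|\le1$, and $|\omega_n|\lesssim4^{-n}$ on $\mathcal B(\delta)$. Also $\int\omega_n=4^{-n|\mathcal B(2\delta)|}\to1$, so $\omega_n\to1$ in $L^2$. Put
$$V_n\phi=\omega_nU_n\phi,\qquad K_{nm}=(V_n\otimes V_m)F.$$
The polynomials $K_{nm}(x,y)=K_{mn}(y,x)$ are uniformly bounded and have degree at most $2\Lambda_n$ in $x$. For $n\ne m$, their frequencies are strictly positive in both variables. By Lemma \ref{kernel}(i), for all $x,y$,
\begin{equation}\label{local}
\begin{split}
K_{nm}(x,y)&=\omega_n(x)\,V_m\big[F(\xi^n(x),\cdot)\big](y)+O(4^{-n})\\
&=\omega_n(x)\omega_m(y)F(\xi^n(x),\xi^m(y))+O(4^{-n}+4^{-m}).
\end{split}
\end{equation}

Let $\mathcal R\subset\ell^\infty(C(\T))$ be the set of \emph{rows} $K_n(x)=(K_{nm}(x,\cdot))_m$. By \eqref{cells} and \eqref{local}, the rows with $n\ge k/2$ are covered by $\exp(C2^k)$ balls of radius $C2^{-k}$. For each $n<k/2$, Bernstein's inequality shows that $C2^k\Lambda_n$ such balls suffice. Therefore
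\begin{equation}\label{rows}
\log N(\mathcal R,\ep)\lesssim1/\ep.
\end{equation}

\begin{proof}[Proof of Theorem \ref{bidisc}{\rm(b)}]
Take all $\chi_p\equiv1$. The statement is conformally invariant, so we work in the upper half plane, and we glue the $K_{nm}$ with cutoffs like those in \cite{LS,S2}. With $a_n=4^{n^2}$ and $b_n=\sqrt{a_na_{n+1}}$, put
$$h_n(z)=\frac{z}{z+ia_n}\cdot\frac{ia_{n+1}}{z+ia_{n+1}},\qquad\psi_n(z)=\frac{z-ib_n}{z+ib_n}.$$
Then $|h_n(z)|\le\min(1,|z|/a_n,a_{n+1}/|z|)$. So for each $z$ there is a $j$ with $|h_n(z)|\le4^{1-|n-j|}$ for all $n$. Viewing $K_{nm}$ as a polynomial on the bidisc, define the bounded analytic function
$$\Phi(z,w)=\sum_{n\text{ even}}\ \sum_{m\text{ odd}}h_n(z)h_m(w)K_{nm}(\psi_n(z),\psi_m(w)).$$

For real $z$, the section $\Phi(z,\cdot)$ is the image of $\sum_{n\text{ even}}h_n(z)K_n(\psi_n(z))$ under a fixed bounded operator. This vector depends continuously on $z$ and lies in the sum of the sets $4^{1-|l|}\,\overline{\mathbb D}\,\mathcal R$, $l\in\Z$. Cover the $l$th set by balls of radius $2^{-|l|}\ep$. By \eqref{rows}, at most $\exp(C2^{-|l|}/\ep)$ balls are needed. Thus the sections are covered by $\exp(C/\ep)$ balls of radius $C\ep$. The same holds in the other variable, and the common refinement of the two resulting partitions gives $s_N(\Phi)\lesssim1/\log N$.

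Suppose that $\|\Phi-\sum_if_i\otimes g_i\|_\infty\le\sigma$ for finitely many $f_i,g_i\in H^\infty$. Let $\Omega_\infty=(\T^d)^Q$, with Haar measure and all signs equal to $1$. A bounded Borel function $\phi$ of finitely many blocks can be regarded as a function on $\Omega_n$ for large $n$, and
$$\int_\T U_n\phi=\int_{\Omega_\infty}\phi.$$
Indeed, $\Xi$ carries Lebesgue measure to Haar measure. Moreover $\phi\circ\Xi$ has period $R^{-s}$ in $x_s$, so by \eqref{lac} only its constant term contributes to the left side. Taking limits along a free ultrafilter on the even integers, we can therefore define $\tilde f_i,\tilde g_i\in L^\infty(\Omega_\infty)$ by
$$\int\tilde f_i\phi=\lim\int_\T(f_i\circ\psi_n^{-1})\,U_n\phi,\qquad
\int\tilde g_i\phi=\lim\int_\T(g_i\circ\psi_{n+1}^{-1})\,U_{n+1}\phi.$$

After composition with $\psi_n^{-1}$, we have $h_n\to1$ and $\sum_{l\ne n}|h_l|\to0$, boundedly and almost everywhere on $\T$. So $\Phi\circ(\psi_n^{-1},\psi_{n+1}^{-1})-K_{n,n+1}\to0$ in $L^1(\T^2)$. For $\phi\ge0$ of mean one, it follows that
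\begin{equation}\label{test}
\Big|\lim\iint K_{n,n+1}\,(U_n\phi\otimes U_{n+1}\phi)-\sum_i\int\tilde f_i\phi\int\tilde g_i\phi\Big|\le\sigma.
\end{equation}
For $\phi=1$ the limit is $0$, and so $|\sum_i\int\tilde f_i\int\tilde g_i|\le\sigma$.

Now let $\phi=1_A/|A|$, where $A$ is a cell of the partition that $\mathcal P_k$ defines on $\Omega_\infty$. If $x\notin\mathcal B(4^k\delta)$ and \eqref{noise} holds, the perturbed configuration lies in the same cell as $\xi^n(x)$. Hence $U_n\phi-\phi\circ\xi^n\to0$ in $L^1$. On pairs from a common cell, $F=1+O(2^{-k})$. By \eqref{local}, the limit in \eqref{test} is therefore $1+O(2^{-k})$. Multiply by $|A|$, sum over the cells, and let $k\to\infty$. Martingale convergence gives $|1-\sum_i\int\tilde f_i\tilde g_i|\le\sigma$.

To conclude that $\sigma\ge1/2$, it remains to check that $\int\tilde f_i\tilde g_i=\int\tilde f_i\int\tilde g_i$. Let $\mathcal H\subset L^2(\Omega_\infty)$ be the closed span of the elementary functions of finitely many blocks. These have mean zero, and a product of two of them is again elementary or zero. Every nontrivial character is the sum of an elementary function and the conjugate of one, as is seen by splitting according to the permutation at its last block. Thus
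$$L^2(\Omega_\infty)=\mathbb C\oplus\mathcal H\oplus\{\bar h:h\in\mathcal H\}$$
orthogonally. Since $U_n$ sends elementary functions to polynomials with strictly positive frequencies, $\int\tilde f_ih=\int\tilde g_ih=0$ for $h\in\mathcal H$. Hence $\tilde f_i-\int\tilde f_i\in\mathcal H$, and the identity follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hinf}{\rm(b)}]
Let $\Phi$ be the function just constructed. Let $K\subset H^\infty$ be the closure of the set of its boundary sections $\Phi(\cdot,w)$. We have seen that $\log N(K,\ep)\lesssim1/\ep$. Transferred to the circle, $w\mapsto\Phi(\cdot,w)$ is a bounded, strongly measurable function with no negative frequencies. So applying a finite rank operator $\Pi$ to the sections produces an element of $H^\infty\otimes H^\infty$. Consequently $\sup_{f\in K}\|f-\Pi f\|\ge1/2$.
\end{proof}

For interpolation we need the diagonal blocks $K_{nn}$ as well. They are not analytic in each variable, but they can be made almost analytic under simultaneous translation of the two variables. The signs serve to achieve this without increasing the degrees.

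\begin{lemma}\label{diag}
The functions $\chi_p$ can be chosen so that, for all $n$ and all $u\in\T$, the function $x\mapsto K_{nn}(x,x+u)$ is within $O(2^{-n})$ of $H^\infty$ in $L^\infty(\T)$.
\end{lemma}

\begin{proof}
We may assume that $n$ is large. Choose the values $\chi_p[a]$, $a\in\Z/L_p\Z$, independently and uniformly. For $c\not\equiv0$, the sum of $\chi_p[a]\chi_p[a+c]$ over $R$ consecutive values of $a$ has mean zero. It involves at most $2R$ signs, and each of them affects it by at most $4$. By the bounded differences inequality \cite{M}, it exceeds $R/2$ with probability at most $e^{-R/64}$. Since $L_p^2e^{-R/64}<1$, we can fix $\chi_p$ so that all these sums are at most $R/2$.

Fix $u$, and let $p_0\ge1$ be the least integer with $L_{p_0}|u|\ge1$, or $p_0=\infty$ if $u=0$. For $2^{n-1}\le p<2^n$ put
$$w_p(x)=(U_n\otimes U_n)I_p\,(x,x+u).$$
This polynomial has degree at most $L_{p+1}$ and values in $[0,1]$. By Lemma \ref{kernel}(iii), we must show that $\omega_n(x)\omega_n(x+u)\sum_pw_p(x)$ is within $O(1)$ of $H^\infty$.

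If $p\le p_0-2$, then $R^s|u|<1/R\le\delta/24$ for all the variables in the first $p$ blocks. For $x\notin\mathcal B(\delta)$, \eqref{noise} shows that these blocks are all good with probability $1-O(4^{-n})$. Thus $\omega_n(w_p-1)=O(4^{-n})$, and such $w_p$ may be replaced by $1$. The term $p=p_0-1$ is bounded. Fefferman's duality theorem \cite[Chapter VI]{Ga} gives $\dist(w,H^\infty)\lesssim\|w\|_{BMO}$, so it suffices to prove
\begin{equation}\label{bmo}
\Big\|\sum_{p\ge p_0}w_p\Big\|_{BMO}\lesssim1.
\end{equation}

For $p_0\le a<2^n$, let $\kappa_a(x)$ be the probability that the two independent random configurations, at $x$ and at $x+u$, have the same sign at $a2^{-n}$. It is a polynomial of degree at most $RL_a/2$. Its mean over any interval of length $R/L_a$ is at most $4/5$. To see this, note that $|u|\ge1/L_a$. So the mean of $\chi_a(x)\chi_a(x+u)$ over $R$ consecutive grid intervals is a convex combination of at most two of the sums above, divided by $R$. The unperturbed signs therefore agree on at most $3/4$ of such a union. Shifting the interval and adding the perturbations changes this proportion by $O(R^{-1/2})$.

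Let $J$ be an interval, and let $p_1\ge p_0$ be the least integer with $L_{p_1}|J|\ge R$. By Bernstein's inequality, the terms with $p_0\le p<p_1$ have total oscillation on $J$ at most
$$C\sum_{p_0\le p<p_1}\min(1,L_{p+1}|J|)\lesssim1.$$

For $p\ge p_1$, let $C_p$ be the set of integers $a\in[p_1,p]$ with $p+1-a\le32\cdot2^j$, where $2^j$ is the largest power of $2$ dividing $a$. Each $j$ with $32\cdot2^j\le p+1-p_1$ contributes sixteen elements, so
$$\#C_p\ge16\big(\log_2(p+1-p_1)-5\big).$$
The event defining $I_p$ requires $a2^{-n}$ to be good for every $a\in C_p$. The signs of different blocks are independent, and hence $w_p\le\prod_{a\in C_p}\kappa_a$.

Enlarge $J$ by a factor of at most two so that its length is a multiple of $R/L_{p_1}$. On an interval of length $R/L_a$, the product of the factors preceding $\kappa_a$ oscillates by $O(R^{1-d})$, again by Bernstein's inequality. Removing the factors one at a time, starting with the last, we find
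$$\frac1{|J|}\int_Jw_p\lesssim(4/5)^{\#C_p}+R^{1-d}\lesssim(p+1-p_1)^{-2}+R^{1-d}.$$
The sum over $p_1\le p<2^n$ is bounded. This proves \eqref{bmo}.
\end{proof}

The last step uses the weighted Fourier couples of \cite{CKM}. As in \cite{S1}, a reflection gives compactness at the second endpoint.

\begin{proof}[Proof of Theorem \ref{interp}{\rm(b)}]
Choose the signs as in Lemma \ref{diag}. By continuity, the analytic approximants in that lemma may be taken piecewise constant in $u$. They form a function on $\T^2$, within $O(2^{-n})$ of $K_{nn}$, whose frequencies $(\mu,\nu)$ satisfy $\mu+\nu\ge0$. De la Vall\'ee Poussin means in both variables turn it into a polynomial $K'_{nn}$ of degree $O(\Lambda_n)$ with the same two properties. Put $K'_{nm}=K_{nm}$ for $n\ne m$.

For $j\ge0$, let $M^j_{nm}(x,y)$ be the part of $K'_{nm}(nx,my)$ with $\mu+\nu=j$. These parts are uniformly bounded. They vanish unless $j\ge\max(n,m)$, or $j=0$ and $n=m$. By \eqref{local},
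\begin{equation}\label{trace}
M^0_{nn}(0,0)=\int_\T K'_{nn}(x,x)\,dx=\int_\T\omega_n^2+O(2^{-n})\longrightarrow1.
\end{equation}
For $0\le\zeta\le1$ define
$$W^\zeta_{nm}(x,y)=\sum_{j\ge0}e^{-\zeta j}M^j_{nm}(x,y)+\sum_{j\ge1}e^{-(1-\zeta)j}M^j_{mn}(-y,-x).$$
The degree in $x$ is $O(n\Lambda_n)$, the degree in $y$ is $O(m\Lambda_m)$, and
\begin{equation}\label{coef}
\widehat{W^\zeta_{nm}}(\mu,\nu)=e^{-\zeta(\mu+\nu)}\,\widehat{W^0_{nm}}(\mu,\nu).
\end{equation}
Since $M^0_{nn}$ depends only on $x-y$ and $K$ is symmetric,
\begin{align*}
W^0_{nm}(x,y)&=K_{nm}(nx,my)+O(2^{-n}),\\
W^1_{nm}(x,y)&=K_{nm}(-nx,-my)+O(2^{-n}).
\end{align*}
Use \eqref{rows} for the rows with $n\ge k$, and Bernstein's inequality for those with $n<k$. It follows that the rows of $W^0$ and $W^1$ are covered by $\exp(Ck2^k)$ balls of radius $C2^{-k}$. By \eqref{chain}, they form sets of every order $\alpha<1$. The operators
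$$T^j:\ell^1(L^1(\T))\to\ell^\infty(C(\T)),\qquad(T^jf)_m(y)=\sum_n\int_\T W^j_{nm}(x,y)f_n(x)\,dx,$$
for $j=0,1$, map the unit ball into the closed absolutely convex hull of the rows. So both are compact of every order $\alpha<1$.

On sequences of formal Fourier series, let $J_\zeta$ multiply the coefficients at frequency $\nu$ by $e^{-\zeta\nu}$. Define, with the transported norms,
$$X_j=J_{-j}\,\ell^1(L^1(\T)),\qquad Y_j=J_{-j}\,\ell^\infty(C(\T)),\qquad j=0,1.$$
These are Banach couples. By \eqref{coef}, the two maps $J_{-j}T^jJ_j:X_j\to Y_j$ are given by the same formula,
$$\widehat{(Tf)_m}(\nu)=\sum_n\sum_\mu\widehat{W^0_{nm}}(\mu,\nu)\widehat{f_n}(-\mu).$$
Hence they define an operator $T$ between the couples, with the required endpoint properties.

Fix $0<\theta<1$. Let $v_n$ be a de la Vall\'ee Poussin kernel, $\|v_n\|_1\le3$, that reproduces polynomials of the degree $O(n\Lambda_n)$ above. Let $f^n$ have $J_{-\theta}v_n$ as its $n$th entry and zeros elsewhere. For real $t$ the map $J_{it}$ is a translation, so the analytic function $\zeta\mapsto J_{-\zeta}v_n$ shows that $\|f^n\|_{X_\theta}\le3$. Similarly, the functional $\lambda_m(g)=(v_m*J_\theta g_m)(0)$ has norm at most $3$ on $Y_\theta$. This follows from the three lines theorem, applied to the finite sum $(v_m*J_\zeta g(\zeta)_m)(0)$ for an admissible function $g(\zeta)$ on the strip.

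By \eqref{coef}, $\lambda_m(Tf^n)=W^\theta_{nm}(0,0)$. As $n,m\to\infty$, the terms with $j\ge1$ contribute $o(1)$ to this value. Hence \eqref{trace} gives
$$\lambda_n(Tf^n-Tf^m)\longrightarrow1\qquad(n,m\to\infty,\ n\ne m).$$
So $(Tf^n)$ has no convergent subsequence in $Y_\theta$.
\end{proof}

\section{Closing remarks}\label{remarks}

1. The examples are within iterated logarithms of the sufficient rate. The argument for \eqref{chain} gives generating sequences with $\|y_n\|=O((\log\log n)^3/\log n)$ in Theorem \ref{interp}(b), and with $\|y_n\|=O((\log\log n)^2/\log n)$ in Theorem \ref{hinf}(b). We have not determined the borderline on this finer scale.

\smallskip

2. Theorem \ref{bidisc} has no such gap, because the proof of part (a) uses small partitions in both variables. We do not know whether the one-sided condition $\log N(K,\ep)=o(1/\ep)$ makes a set $K\subset H^\infty$ approximable. By Theorem \ref{hinf}(b), the condition $O(1/\ep)$ does not.

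\smallskip

3. By \eqref{chain}, Theorem \ref{interp}(a) applies whenever the entropy numbers of $T:X_0\to Y_0$ are $O(n^{-a})$ for some $a>1$. We do not claim that this exponent is sharp for entropy numbers. Our example controls the entropy of the rows of a kernel, and their convex hull may be much larger.

\end{document}
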